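\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Sharp Bounds with Multiple Instruments\\ under Partial Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the empirical content of the instrumental variable model with a binary treatment when monotonicity holds only between some pairs of instrument values, as under partial, vector or limited monotonicity. Within strata defined by the potential outcomes, treatment can be taken to follow a threshold-crossing rule, so that each stratum has its own sufficient instrument value. For a binary outcome and any set of instrument values, discrete or continuous, this gives all testable implications, and sharp bounds on average and policy effects, as shortest-path formulas. No test that examines a bounded number of instrument values at a time is sharp. In a finite design, monotonicity can tighten the bounds on the average treatment effect exactly when the order lacks a least or a greatest element. For general outcomes we give a linear program of polynomial size, and a closed form with two binary instruments.
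\end{abstract}

\section{Introduction}

Many empirical studies have more than one instrument for the same treatment. College attendance, for example, responds both to tuition and to distance. The monotonicity condition of Imbens and Angrist (1994) then requires everyone to agree on whether a cheap, distant college is more attractive than an expensive, nearby one. Mogstad, Torgovitsky and Walters (2021) show how restrictive this is. They propose \emph{partial monotonicity}, which requires agreement only when one instrument moves and the others stay fixed.

Under the Imbens--Angrist condition, the empirical content of the model is well understood. It is refuted exactly when a simple inequality fails for some pair of instrument values, and monotonicity does not improve the bounds on the average treatment effect (ATE). Under partial monotonicity the corresponding questions have, to our knowledge, been open. What are all the testable implications? What are the sharp bounds? Does the assumption help to identify the ATE? For a small design one can compute answers by listing all patterns of response to the instruments. With $L$ binary instruments that each encourage treatment, the number of patterns is the Dedekind number, which is $7{,}828{,}354$ for $L=6$ and exceeds $10^{22}$ for $L=8$. With a continuous instrument there is no finite list.

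Our approach to these questions is related to an idea that Lee and Liu (2024) developed for sample selection with a continuous treatment. They also face a large family of binary potential indicators whose joint distribution is unobserved. They suppose that each covariate stratum has a \emph{sufficient value} at which selection implies selection at every other value, as in a separable threshold-crossing model. When one value is not enough, they turn to Fr\'echet--Hoeffding bounds. In their setting sufficiency is an assumption. In ours it costs nothing, provided the strata are defined by the two potential outcomes. The response patterns can then be replaced by one monotone threshold function per stratum. With a binary outcome, what remains is to choose a point in the Fr\'echet--Hoeffding interval of every complier group in a mutually consistent way. This is a shortest-path problem.

The resulting implications are easy to state. Write $p(z)$, $\theta(z)$ and $\psi(z)$ for the probabilities of $D=1$, $Y=1$ and $Y=D$ given $Z=z$. Follow any closed loop of instrument values in which every step is an ascent or a descent in the monotonicity order. Then
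\[
\sum_{\text{ascents}}|\Delta\theta|+\sum_{\text{descents}}|\Delta\psi|\ \le\ \sum_{\text{ascents}}\Delta p .
\]
Loops with two steps give the familiar pairwise inequalities. When the order has a least and a greatest element, the loop inequalities are all the implications of the model. Arbitrarily long loops are needed, even with two instruments. For an arbitrary order we give the complete set of implications, together with sharp bounds on the ATE, on the effects of counterfactual instrument values, and on the share of compliers who benefit. We also determine which finite orders have identifying power for the ATE.

Section~\ref{SecModel} sets up the model and reviews earlier work. Section~\ref{SecBinary} treats binary outcomes, and Section~\ref{SecInf} gives finite-sample inference. Section~\ref{SecGeneral} treats general outcomes. Section~\ref{SecIll} shows a design in which partial monotonicity signs an effect that exogeneity alone cannot sign. All proofs are in the Appendix.

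\section{Instrumental variable model and related literature}\label{SecModel}

The treatment $D$ is binary, and the outcome $Y$ takes values in a Polish space $\Y$. Let $\Z$ be a set of instrument values and $\Z_o\subseteq\Z$ the values that occur in the data. The remaining values are counterfactual policies. The \emph{data} are the laws $P_z$ of $(Y,D)$ given $Z=z$, for $z\in\Z_o$. Write $f_z(y)$ and $g_z(y)$ for the sub-densities of $Y$ on $\{D=1\}$ and on $\{D=0\}$. For a discrete outcome,
\[
f_z(y)=\p(Y=y,D=1\mid Z=z),\qquad g_z(y)=\p(Y=y,D=0\mid Z=z).
\]
A \emph{structure} consists of potential outcomes $Y_0,Y_1$ and potential treatments $(D_z)_{z\in\Z}$ on a probability space. Let $\preceq$ be a reflexive and transitive relation on $\Z$.

\begin{assumption}[Exogeneity]\label{Aind}
For every $z\in\Z_o$, the pair $(Y_{D_z},D_z)$ has law $P_z$.
\end{assumption}

\begin{assumption}[Monotonicity along an order]\label{Amon}
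If $z\preceq z'$, then $D_z\le D_{z'}$ almost surely.
\end{assumption}

Assumption~\ref{Aind} expresses the exclusion restriction and the joint independence of $Z$ from the potential variables. The data are \emph{compatible} if some structure satisfies both assumptions. The identified set of a parameter is the set of its values over all such structures.

The Imbens--Angrist condition is Assumption~\ref{Amon} with a total order. Vector monotonicity (Goff, 2024) uses the product order. Limited monotonicity (van~'t~Hoff, Lewbel and Mellace, 2023) compares only the two extreme values. Partial monotonicity requires $D_z$ and $D_{z'}$ to be ordered whenever $z$ and $z'$ differ in one coordinate. The propensity score $p(z)=\p(D=1\mid Z=z)$ reveals the direction of each such comparison. So on $\Z_o$, partial monotonicity is Assumption~\ref{Amon} with the transitive closure of these comparisons.

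We adjoin two values $\bot$ and $\top$ with $\bot\preceq z\preceq\top$ for all $z$, and set $D_\bot=0$ and $D_\top=1$. Write $\bar\Z=\Z\cup\{\bot,\top\}$. For a real outcome let $\theta(z)=\E[Y_{D_z}]$, so that the ATE is $\theta(\top)-\theta(\bot)$.

The two extreme orders have been settled. For a total order, the pairwise inequalities of Balke and Pearl (1997) and Heckman and Vytlacil (2005) are sharp; see Kitagawa (2015) and Mourifi\'e and Wan (2017). With no monotonicity and a binary outcome, Richardson and Robins (2014) give the sharp bounds, and K\'edagni and Mourifi\'e (2020) give the sharp testable implications. Song, Guo, Chan and Richardson (2024) extend that analysis to categorical variables. From Richardson and Robins and from Song et al.\ we borrow the practice of working with the law of $(Y_0,Y_1)$ rather than with response types.

Less is known between these extremes. Jiang and Sun (2023) test partial monotonicity through the pairwise inequalities. Mogstad, Torgovitsky and Walters (2024) bound policy effects by fitting a threshold model for each instrument and requiring the models to be mutually consistent. Goff (2024) characterizes the local effects that are point identified. Miranda (2026) derives implications that are sharp for a binary instrument and extends them to several instruments. General methods for restrictions on response types, such as those of Bai, Huang, Moon, Santos, Shaikh and Vytlacil (2024) and Kaido and Ponomarev (2025), apply to a given finite design. They start from the admissible types, and in small designs they can be used to compute our inequalities. We provide formulas that hold for every design and need no list of types. Finally, Bai, Huang, Moon, Shaikh and Vytlacil (2024) show that monotonicity has no identifying power for the ATE when, for each treatment, some instrument value encourages it most. Theorem~\ref{TPower} proves the converse for restrictions of the form in Assumption~\ref{Amon}.

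\section{Sharp bounds with a binary outcome}\label{SecBinary}

\subsection{Sufficient values within outcome strata}

The first lemma allows any outcome.

\begin{lemma}\label{LThreshold}
Let $\Z$ be finite. For every structure satisfying Assumption~\ref{Amon}, there is another with the same law of $(Y_0,Y_1,D_z)$ for each $z$, in which
\[
D_z=\1\{\eta\le e_z(Y_0,Y_1)\}.
\]
Here $\eta$ is uniform on $(0,1)$ and independent of $(Y_0,Y_1)$, and $e_z\le e_{z'}$ whenever $z\preceq z'$.
\end{lemma}

In the stratum $(y_0,y_1)$, a minimizer of $z\mapsto e_z(y_0,y_1)$ is a sufficient value in the sense of Lee and Liu (2024). Whoever is treated at that value is treated at all values. Different strata may rank the instrument values differently, so the Imbens--Angrist condition is not implied. The lemma rests on the standard quantile coupling. It is related to the representation of Vytlacil (2002) and to the stochastic monotonicity of Small et al.\ (2017).

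For the rest of this section $\Y=\{0,1\}$, and $\Z$ is arbitrary. There are four strata, hence four threshold functions. Put $a_{ij}(z)=\p(Y_0=i,Y_1=j,D_z=1)$ and $q=\p(Y_0=1)$, and define
\begin{equation}\label{Ex}
x_1=-a_{01},\qquad x_2=a_{11},\qquad x_3=q-a_{10},\qquad x_4=q+a_{00}.
\end{equation}
With these signs and shifts, every restriction of the model bounds the difference of two unknowns. Consider the following system for real functions $x_1,\dots,x_4$ on $\bar\Z$:
\begin{itemize}
\item[(S1)] $x_1$ and $x_3$ are nonincreasing, and $x_2$ and $x_4$ are nondecreasing, with respect to $\preceq$.
\item[(S2)] For $z\in\Z_o$, $\ x_2(z)-x_1(z)=f_z(1)$, $\ x_3(z)-x_2(z)=g_z(1)$, and $x_4(z)-x_3(z)=f_z(0)$.
\item[(S3)] $x_1(\bot)=x_2(\bot)$, $\ x_3(\bot)=x_4(\bot)$, $\ x_2(\top)=x_3(\top)$, and $x_4(\top)=x_1(\top)+1$.
\end{itemize}

\begin{lemma}\label{LSystem}
Up to a common additive constant, the solutions of {\rm(S1)--(S3)} are exactly the functions \eqref{Ex} generated by structures that satisfy Assumptions~\ref{Aind} and~\ref{Amon}.
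\end{lemma}

To picture the system, place the population on a circle of circumference one, with each stratum occupying an arc. An instrument value cuts the circle at $x_1,\dots,x_4$, once in each stratum, into the four observed cells. The data fix the distances between the cuts and leave one rotation free. Monotonicity says that the two treated arcs expand as $z$ rises.

\subsection{Identification by shortest paths}

Form a directed graph with a node $k_z$ for each unknown $x_k(z)$. An inequality $x(\nu')-x(\nu)\le w$ in (S1)--(S3) gives an arc from $\nu$ to $\nu'$ of length $w$. An equality counts as two inequalities. Let $\rho(\nu,\nu')$ be the infimum of the lengths of finite walks from $\nu$ to $\nu'$. All these objects are functions of the data.

\begin{theorem}\label{TMain}
The data are compatible if and only if no closed walk has negative length. In that case the following hold.
\begin{enumerate}
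\item[(i)] The identified set of $x(\nu')-x(\nu)$ is $[-\rho(\nu',\nu),\rho(\nu,\nu')]$. This covers the mean outcome $\theta(z)=x_3(z)-x_1(z)$ at any $z\in\bar\Z$. For $z\preceq z'$ it covers
\[
\p(Y_1>Y_0,\ D_{z'}>D_z)=x_1(z)-x_1(z').
\]
\item[(ii)] For $z,z'\in\bar\Z$, the identified set of $\theta(z')-\theta(z)$ is $[-U(z',z),U(z,z')]$, where
\[
U(z,z')=\min\big\{\rho(1_{z'},3_{z'})+\rho(3_z,1_z),\ \ \rho(1_{z'},1_z)+\rho(3_z,3_{z'})\big\}.
\]
In particular, the identified set of the ATE is $[-U(\top,\bot),U(\bot,\top)]$.
\item[(iii)] A law of $(Y_0,Y_1)$ is in the identified set if and only if each of its four cell probabilities and two means lies in its own identified interval.
\end{enumerate}
\end{theorem}

For the ATE, the first term in $U$ bounds the two means separately. The second bounds the shares who benefit and who are harmed separately. The smaller of the two is always attained. For finite $\Z$, the Floyd--Warshall algorithm checks compatibility and computes all these bounds in $O(|\Z|^3)$ operations.

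\begin{remark}[Bounded outcomes]\label{RBounded}
If $Y\in[0,1]$, replace $Y_d$ by $\1\{V\le Y_d\}$, where $V$ is an independent uniform variable. This gives a binary model with the same $p$ and $\theta$, in which $f_z(1)=\E[YD\mid Z=z]$ and $g_z(1)=\E[Y(1-D)\mid Z=z]$. So the testable implications and the bounds on $\theta$ and its differences remain valid. They cannot be improved using only $p$ and these two conditional means, because binary outcomes are a special case.
\end{remark}

\subsection{Loop inequalities}

Let $\psi(z)=f_z(1)+g_z(0)$ and $A(z)=\p(Y_0\ne Y_1,D_z=1)$. For observed $z\preceq z'$, the increment of $A$ is the mass of compliers whose outcome is affected by treatment. Its Fr\'echet--Hoeffding bounds are
\begin{equation}\label{EFH}
|\theta(z')-\theta(z)|\ \le\ A(z')-A(z)\ \le\ p(z')-p(z)-|\psi(z')-\psi(z)|.
\end{equation}
Pairwise tests ask whether each of these intervals is nonempty. But the increments of $A$ must also add up to zero around every loop.

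\begin{theorem}\label{TLoop}
Compatible data satisfy
\begin{equation}\label{ELoop}
\sum_{i=1}^m|\theta(z_i')-\theta(z_i)|+\sum_{i=1}^m|\psi(z_i')-\psi(z_{i+1})|\ \le\ \sum_{i=1}^m\{p(z_i')-p(z_i)\}
\end{equation}
for all $m\ge1$ and all observed values with $z_i\preceq z_i'$, $z_{i+1}\preceq z_i'$ and $z_{m+1}=z_1$. If $\Z_o$ has a least and a greatest element, these inequalities are also sufficient for compatibility.
\end{theorem}

Points may repeat in \eqref{ELoop}, so consecutive ascents or descents are allowed. Subdividing a step can only raise the left side, and it leaves the right side unchanged. With two binary instruments, the complete list therefore consists of the pairwise inequalities, the inequality
\[
|\theta(10)-\theta(00)|+|\theta(11)-\theta(10)|+|\psi(11)-\psi(01)|+|\psi(01)-\psi(00)|\le p(11)-p(00),
\]
and its counterpart with $10$ and $01$ exchanged. The reasoning resembles that behind Bell inequalities (Fine, 1982).

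\begin{remark}[Continuous instruments]
Let $\Z=\Z_o$ be a compact box in $\mathbb R^L$ with the product order. Then \eqref{ELoop} is a condition on closed polygons with axis-parallel sides. The total variation of $\theta$ on the ascending sides, plus that of $\psi$ on the descending sides, must not exceed the total ascent of $p$. Any solution of (S1)--(S3) satisfies $|x_k(z)-x_k(z')|\le p(z\vee z')-p(z\wedge z')$. So if $p$ is continuous, the potential treatments constructed in Lemma~\ref{LSystem} are jointly measurable in the instrument and the individual.
\end{remark}

Under a total order two instrument values suffice to detect any violation, and without monotonicity a bounded number suffices (K\'edagni and Mourifi\'e, 2020). Under partial monotonicity there is no such bound.

\begin{theorem}\label{TNoBound}
For every $k\ge2$ there are data with two instruments, supported on a finite grid with the product order, such that:
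\begin{enumerate}
\item[(i)] the data are not compatible;
\item[(ii)] their restriction to any $k$ instrument values is compatible;
\item[(iii)] they are compatible if Assumption~\ref{Amon} is dropped.
\end{enumerate}
\end{theorem}

The construction also gives an example with two binary instruments that satisfies (i), (iii) and all the pairwise inequalities.

\subsection{Identifying power of monotonicity}

\begin{theorem}\label{TPower}
Let $\Z=\Z_o$ be a finite partially ordered set with at least one strict comparison.
\begin{enumerate}
\item[(i)] Suppose it has a least element $\underline z$ and a greatest element $\bar z$. For all compatible data, the identified set of the ATE is
\[
\big[f_{\bar z}(1)+g_{\underline z}(0)-1,\ \ 1-f_{\bar z}(0)-g_{\underline z}(1)\big],
\]
with or without Assumption~\ref{Amon}.
\item[(ii)] Otherwise, there are compatible data for which the identified set of the ATE excludes zero, but contains values of both signs if Assumption~\ref{Amon} is dropped.
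\end{enumerate}
\end{theorem}

Part (i) gives the bounds of Manski (1990) at the two extreme values. It is a case of the result of Bai, Huang, Moon, Shaikh and Vytlacil (2024), and we include it to complete the dichotomy. Part (ii) applies when a corner of a factorial design that would be extreme is not observed. It also applies when changes in the direction of an instrument's effect create two maximal values, and under limited monotonicity with three or more values.

\section{Estimation and inference}\label{SecInf}

Let $\Z$ be finite, let the order be specified in advance, and let $Y$ be binary. Suppose we have $n_z\ge1$ independent observations from each $P_z$. Fix $\alpha\in(0,1)$ and set $r_z=\{\log(6|\Z_o|/\alpha)/(2n_z)\}^{1/2}$.

\paragraph{Step 1.} Replace the probabilities in (S2) by sample frequencies, and add $r_z$ to the length of each of the six arcs that (S2) gives at $z$.

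\paragraph{Step 2.} Reject the model if the resulting graph has a negative cycle.

\paragraph{Step 3.} Otherwise compute its distances $\hat\rho$, and use them in place of $\rho$ in Theorem~\ref{TMain}.

\begin{corollary}\label{CInf}
Let $R=6\sum_{z\in\Z_o}r_z$. The following hold with probability at least $1-\alpha$.
\begin{enumerate}
\item[(i)] If the data are compatible, Step 2 does not reject, and $\rho\le\hat\rho\le\rho+R$ for all pairs of nodes.
\item[(ii)] If the population graph has a simple cycle of length less than $-R$, Step 2 rejects.
\end{enumerate}
As $\min_z n_z\to\infty$, the test is consistent against every incompatible distribution.
\end{corollary}

The intervals in Step 3 therefore cover all the identified sets simultaneously, whether or not the shortest paths are unique. They are conservative, and we make no claim of efficiency.

\section{General outcomes}\label{SecGeneral}

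Lemma~\ref{LThreshold} removes the response types for any outcome. The shortest-path structure, however, is special to the binary case.

\begin{theorem}\label{TGeneral}
Let $\Z$ be finite.
\begin{enumerate}
\item[(i)] The data are compatible if and only if there are measures $(\pi_z)_{z\in\bar\Z}$ on $\Y^2$, nondecreasing in $z$, with $\pi_\bot=0$ and $\pi_\top(\Y^2)=1$, such that for $z\in\Z_o$ and measurable $B$,
\[
\pi_z(\Y\times B)=P_z(Y\in B,D=1),\qquad(\pi_\top-\pi_z)(B\times\Y)=P_z(Y\in B,D=0).
\]
The solutions form the identified set of the measures $\p((Y_0,Y_1)\in\cdot\,,D_z=1)$. For finite $\Y$, this is a linear program in $|\Y|^2(|\Z|+1)$ variables.
\item[(ii)] If $\Y=[0,1]$, the data are compatible if and only if, for every integer $J\ge1$, the program is feasible after $Y$ is rounded down to a multiple of $1/J$.
\item[(iii)] Let $Q=\{t\ge0:Mt=b\}$ be any nonempty rational polytope other than $\{0\}$. There are data with a finite outcome space and two instruments, under the product order, for which a positive multiple of $Q$ is the identified set of a vector of probabilities of the form $\p(Y_0=i,Y_1=j,D_{z'}>D_z)$ with $z\preceq z'$.
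\end{enumerate}
\end{theorem}

Part (iii) shows that identified sets in this model can be as complicated as arbitrary linear programs. A closed form does survive in the leading case of two binary instruments with the product order. Let $G=\{D_{10}>D_{01}\}$ be the group that responds only to the first instrument. Define
\begin{align*}
\underline k&=(f_{10}-f_{01})_+,&\bar k&=\min\{f_{10}-f_{00},\ f_{11}-f_{01}\},\\
\underline l&=(g_{01}-g_{10})_+,&\bar l&=\min\{g_{00}-g_{10},\ g_{01}-g_{11}\}.
\end{align*}
These are pointwise Fr\'echet--Hoeffding bounds on the sub-densities of $Y_1$ and of $Y_0$ in $G$. Integrals below are with respect to a common dominating measure. For a sub-density $h$ on the real line, let $T^+(h,t)$ and $T^-(h,t)$ be the integrals of $y$ over its highest and its lowest $t$ units of mass, splitting atoms if necessary.

\begin{theorem}\label{TTwo}
Let $\Z=\Z_o=\{0,1\}^2$ with the product order. The data are compatible if and only if $f_z$ is nondecreasing in $z$ and $g_z$ is nonincreasing in $z$, almost everywhere, and
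\[
\int\underline k\le\int\bar l,\qquad\int\underline l\le\int\bar k.
\]
The identified set of $s=\p(G)$ is then $[\int\underline k,\int\bar k]\cap[\int\underline l,\int\bar l]$. If $Y$ is real and integrable, then for each $s>0$ in this set, the sharp upper bound on $\E[Y_1-Y_0\mid G]$ is
\[
\frac1s\Big\{\int y(\underline k-\underline l)+T^+\Big(\bar k-\underline k,\ s-\!\int\underline k\Big)-T^-\Big(\bar l-\underline l,\ s-\!\int\underline l\Big)\Big\}.
\]
The sharp lower bound exchanges $T^+$ and $T^-$.
\end{theorem}

These are trimming bounds of the kind in Horowitz and Manski (1995) and Lee (2009). The trimming share is itself partially identified, and both treatment arms restrict it.

\section{Illustration: two separate encouragements}\label{SecIll}

Consider a control arm $00$ and two encouragement arms $10$ and $01$, with $00\preceq10$ and $00\preceq01$. Nobody receives both encouragements. The observed probabilities, in eighths, are as follows.

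\begin{center}
\begin{tabular}{ccccc}
\toprule
$z$&$f_z(1)$&$f_z(0)$&$g_z(1)$&$g_z(0)$\\
\midrule
$00$&0&2&3&3\\
$10$&3&2&3&0\\
$01$&3&2&0&3\\
\bottomrule
\end{tabular}
\end{center}

The first encouragement raises the mean outcome by $3/8$. By monotonicity, at least $3/8$ of the population benefits from treatment. In arm $01$, anyone harmed by treatment must appear in the cells $f_{01}(0)$ or $g_{01}(1)$, which have total mass $2/8$. So the ATE is at least $1/8$.

This value is attained. Take always-takers of mass $2/8$ with $(Y_0,Y_1)=(1,0)$. Add a group of mass $3/8$ with outcomes $(0,1)$ that is treated only in arm $10$, and a group of mass $3/8$ with outcomes $(1,1)$ that is treated only in arm $01$. Changing the always-takers to $(0,0)$ attains Manski's upper bound of $3/8$. The identified set is therefore $[1/8,3/8]$.

Without monotonicity, an ATE of $-1/8$ is possible. Give the strata $(0,0),(0,1),(1,0),(1,1)$ masses $2,1,2,3$ in eighths. In arm $00$ treat the stratum $(1,0)$. In arm $10$ treat $(0,0)$, $(0,1)$ and two thirds of $(1,1)$. In arm $01$ treat $(1,0)$ and $(1,1)$. This reproduces the table.

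Finally, suppose one fits a separate threshold model for each instrument and requires only that the models agree on $\E[Y_0]$ and $\E[Y_1]$. This is in the spirit of Mogstad, Torgovitsky and Walters (2024), without shape restrictions. It gives $\E[Y_1]\in[3/8,6/8]$ and $\E[Y_0]\in[3/8,5/8]$, hence the interval $[-1/4,3/8]$ for the ATE. The sign is recovered only by requiring one joint law of $(Y_0,Y_1)$ across the instruments.

\section{Conclusion}

Partial monotonicity has more empirical content than its pairwise comparisons suggest. Once treatment is represented by a threshold within each outcome stratum, that content can be described without response types. For a binary outcome it is given by shortest paths, and for a finite outcome by a linear program of polynomial size. We have not treated multivalued treatments or efficient inference with continuous instruments.

\appendix
\section*{Appendix}

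We first record some facts about difference constraints. They are standard for finite graphs (Schrijver, 2003, Chapter 8), and we prove them because our graphs may be infinite. Call $x$ \emph{feasible} if $x(\nu')-x(\nu)\le w$ for every arc from $\nu$ to $\nu'$ of length $w$.

\begin{lemma}\label{LGraph}
In a strongly connected graph with real arc lengths, a feasible $x$ exists if and only if no closed walk has negative length. In that case $\rho$ is finite, and:
\begin{enumerate}
\item[(a)] the maximum of $x(b)-x(a)$ over feasible $x$ is $\rho(a,b)$;
\item[(b)] the maximum of $x(b_1)+x(b_2)-x(a_1)-x(a_2)$ is
\[
\min\{\rho(a_1,b_1)+\rho(a_2,b_2),\ \rho(a_1,b_2)+\rho(a_2,b_1)\};
\]
\item[(c)] values on a finite set $S$ extend to a feasible $x$ if and only if $x(s')-x(s)\le\rho(s,s')$ for all $s,s'\in S$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Lemma~\ref{LGraph}:}
Summing the constraints along walks gives all the necessity statements and upper bounds. Suppose no closed walk is negative. Every walk from $a$ to $b$ can be closed by one fixed return walk, so $\rho(a,b)$ is finite. The empty walk gives $\rho(a,a)=0$. The function $\rho(a,\cdot)$ is feasible, which proves existence and (a).

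Adding a constant preserves feasibility, and so does taking a minimum of finitely many feasible functions. For (c), take $\nu\mapsto\min_{s\in S}\{x(s)+\rho(s,\nu)\}$.

For (b), relabel $b_1$ and $b_2$ so that the first sum is the smaller. Put $t=\rho(a_1,b_1)-\rho(a_2,b_1)$ and $x(\nu)=\min\{\rho(a_1,\nu),\,t+\rho(a_2,\nu)\}$. Then $x(a_1)\le0$, $x(a_2)\le t$, $x(b_1)=\rho(a_1,b_1)$ and $x(b_2)=t+\rho(a_2,b_2)$. So the first sum is attained. \hfill$\square$

\paragraph{Proof of Lemma~\ref{LThreshold}:}
Let $e_z(Y_0,Y_1)=\p(D_z=1\mid Y_0,Y_1)$. Assumption~\ref{Amon} gives $e_z\le e_{z'}$ almost surely for $z\preceq z'$. There are finitely many such pairs, so we may set every $e_z$ to zero on the union of the exceptional null sets. Keep $(Y_0,Y_1)$, draw $\eta$ independently, and define $D_z$ as stated. The conditional law of each $D_z$ given $(Y_0,Y_1)$ is unchanged. \hfill$\square$

\paragraph{Proof of Lemma~\ref{LSystem}:}
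Take a structure satisfying both assumptions. Each $a_{ij}$ is nondecreasing, which gives (S1). Condition (S2) follows from
\[
a_{11}+a_{01}=f_z(1),\qquad q-a_{10}-a_{11}=g_z(1),\qquad a_{00}+a_{10}=f_z(0).
\]
Condition (S3) follows from $a_{ij}(\bot)=0$ and $a_{ij}(\top)=\p(Y_0=i,Y_1=j)$.

Conversely, take a solution. By (S1) and (S3), for every $z$,
\begin{equation}\label{EChain}
\begin{aligned}
x_1(\top)&\le x_1(z)\le x_1(\bot)=x_2(\bot)\le x_2(z)\le x_2(\top)=x_3(\top)\\
&\le x_3(z)\le x_3(\bot)=x_4(\bot)\le x_4(z)\le x_4(\top)=x_1(\top)+1.
\end{aligned}
\end{equation}
Let $\eta$ be uniform on $[x_1(\top),x_4(\top))$. Assign $(Y_0,Y_1)$ the values $(0,1),(1,1),(1,0),(0,0)$ on the consecutive intervals
\[
[x_1(\top),x_1(\bot)),\quad[x_2(\bot),x_2(\top)),\quad[x_3(\top),x_3(\bot)),\quad[x_4(\bot),x_4(\top)).
\]
Let $D_z=1$ if and only if $\eta\in[x_1(z),x_2(z))\cup[x_3(z),x_4(z))$. Within each stratum this is a threshold rule, as in Lemma~\ref{LThreshold}. By (S1), Assumption~\ref{Amon} holds.

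By \eqref{EChain}, the pair $(Y_{D_z},D_z)$ equals $(1,1)$ on $[x_1(z),x_2(z))$. It equals $(1,0)$ on $[x_2(z),x_3(z))$, equals $(0,1)$ on $[x_3(z),x_4(z))$, and equals $(0,0)$ elsewhere. So (S2) gives Assumption~\ref{Aind}. For this structure, \eqref{Ex} returns $x_k(z)-x_1(\bot)$. \hfill$\square$

\paragraph{Proof of Theorem~\ref{TMain}:}
Read backwards, \eqref{EChain} is a closed walk through the four nodes of $z$ and all the nodes of $\bot$ and $\top$. So the graph is strongly connected. Lemmas~\ref{LSystem} and~\ref{LGraph} give the criterion for compatibility.

The solution set is convex, so the identified set of a linear function of differences is an interval. By \eqref{Ex}, $x_3(z)-x_1(z)=q-a_{10}(z)+a_{01}(z)=\theta(z)$, and $x_1(z)-x_1(z')=a_{01}(z')-a_{01}(z)$. Part (i) now follows from Lemma~\ref{LGraph}(a). Part (ii) follows from Lemma~\ref{LGraph}(b) with $(a_1,a_2,b_1,b_2)=(1_{z'},3_z,3_{z'},1_z)$.

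For (iii), apply Lemma~\ref{LGraph}(c) to $S=\{1_\top,1_\bot,3_\top,3_\bot\}$. Write $\pi_{ij}=\p(Y_0=i,Y_1=j)$. The six differences between these nodes are $\pi_{01}$, $\pi_{11}$, $\pi_{10}$, $1-\pi_{00}$, $\E[Y_1]$ and $\E[Y_0]$. \hfill$\square$

\paragraph{Proof of Theorem~\ref{TLoop}:}
For observed $z\preceq z'$, let $c_{ij}=a_{ij}(z')-a_{ij}(z)\ge0$. Then
\[
\Delta\theta=c_{01}-c_{10},\qquad\Delta\psi=c_{11}-c_{00},\qquad\Delta A=c_{01}+c_{10},\qquad\Delta p=\textstyle\sum_{i,j}c_{ij}.
\]
This proves \eqref{EFH}. Apply the lower bound to each pair $z_i\preceq z_i'$ and the upper bound to each pair $z_{i+1}\preceq z_i'$. The two sums of increments of $A$ are equal, and $\sum_ip(z_{i+1})=\sum_ip(z_i)$. This gives \eqref{ELoop}.

For sufficiency, regard \eqref{EFH} as difference constraints on $-A$ over $\Z_o$. An ascent has length $-|\Delta\theta|$. A descent has length equal to the fall in $p$ minus $|\Delta\psi|$. The graph is strongly connected through the least element. After inserting trivial steps, any closed walk alternates between ascents and descents, and \eqref{ELoop} says that its length is nonnegative. By Lemma~\ref{LGraph}, some function $A$ satisfies \eqref{EFH}. On $\Z_o$ define
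\[
x_1=\frac{-\theta-A}{2},\quad x_2=\frac{p+\psi-1-A}{2},\quad x_3=\frac{\theta-A}{2},\quad x_4=\frac{p-\psi+1-A}{2}.
\]
Then \eqref{EFH} gives (S1) on $\Z_o$. Condition (S2) follows from
\begin{equation}\label{ECells}
\begin{aligned}
2f_z(1)&=p+\theta+\psi-1,&2f_z(0)&=p-\theta-\psi+1,\\
2g_z(1)&=\theta-p-\psi+1,&2g_z(0)&=\psi-p-\theta+1.
\end{aligned}
\end{equation}
Let $\underline z$ and $\bar z$ be the least and greatest observed values. Make any choices with
\begin{equation}\label{EEnds}
\begin{aligned}
x_1(\bot)=x_2(\bot)&\in[x_1(\underline z),x_2(\underline z)],&x_3(\bot)=x_4(\bot)&\in[x_3(\underline z),x_4(\underline z)],\\
x_2(\top)=x_3(\top)&\in[x_2(\bar z),x_3(\bar z)],&x_4(\top)=x_1(\top)+1&\in[x_4(\bar z),x_1(\bar z)+1].
\end{aligned}
\end{equation}
The four intervals are nonempty by (S2). Any such choices satisfy (S3) and preserve (S1). For an unobserved $z$, define $x_k(z)$ from the values of $x_k$ at the elements of $\Z_o\cup\{\bot\}$ below $z$. Take their supremum for even $k$ and their infimum for odd $k$. This also preserves (S1), and Lemma~\ref{LSystem} completes the proof. \hfill$\square$

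\paragraph{Proof of Theorem~\ref{TNoBound}:}
Let $m=k+2$ and $c=1/(20m)$. For $z=(u,v)\in\{0,\dots,m\}^2$, set
\[
p=\tfrac12+c(u+v),\qquad\theta=\tfrac12+\tfrac c2(-1)^u\Big(1-\frac vm\Big),\qquad\psi=\tfrac12+\tfrac c2(-1)^u\frac vm .
\]
The cell probabilities defined by \eqref{ECells} sum to one. Each is within $3/40$ of $1/4$.

(i) Ascend in unit steps from $(0,0)$ through $(m,0)$ to $(m,m)$, and descend in unit steps through $(0,m)$ to $(0,0)$. The ascents contribute $mc+c/2$ to the left side of \eqref{ELoop}, and so do the descents. The right side is $2mc$. So the inequality fails.

(ii) Add $(0,0)$ and $(m,m)$ to the $k$ given values. By Theorem~\ref{TLoop} and its proof, it suffices to check the simple cycles on this set. Such a cycle has at most $m-1$ ascents and at most $m-1$ descents. Let $H$ and $V$ be its total ascents in $u$ and in $v$, which equal its total descents. Let $[r,r+w]$ be its range in $v$, so $w\le V$. Every step satisfies
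\[
|\Delta\theta|\le c\Big(1-\frac rm\Big)\1\{\Delta u\ne0\}+\frac{c|\Delta v|}{2m},\qquad
|\Delta\psi|\le c\,\frac{r+w}m\,\1\{\Delta u\ne0\}+\frac{c|\Delta v|}{2m}.
\]
At most $N=\min\{H,m-1\}$ ascents have $\Delta u\ne0$, and the same holds for descents. So the left side of \eqref{ELoop} is at most
\[
cN\Big(1+\frac wm\Big)+\frac{cV}m\ \le\ cH+cV\,\frac{N+1}m\ \le\ c(H+V),
\]
which is the right side.

(iii) Use the order in which distinct instrument values are incomparable. Set $x(\bot)=(0,0,\frac12,\frac12)$ and $x(\top)=(-\frac14,\frac14,\frac14,\frac34)$. For each $z$ set
\[
x(z)=\big(-\tfrac18,\ -\tfrac18+f_z(1),\ -\tfrac18+\theta(z),\ \tfrac78-g_z(0)\big).
\]
Since $f_z(1),g_z(0)\in[\frac18,\frac38]$ and $\theta(z)\in[\frac38,\frac58]$, this solves (S1)--(S3).

The proofs of (i) and (iii) also apply when $m=1$. In that case $|\Delta\theta|+|\Delta\psi|=\Delta p$ on each unit step. By the triangle inequality, every comparable pair then satisfies its pairwise inequality. \hfill$\square$

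\paragraph{Proof of Theorem~\ref{TPower}:}
(i) Assumption~\ref{Aind} alone gives
\[
\E[Y_1]\in[f_{\bar z}(1),1-f_{\bar z}(0)],\qquad\E[Y_0]\in[g_{\underline z}(1),1-g_{\underline z}(0)].
\]
Take any solution of (S1)--(S3) and vary its values at $\bot$ and $\top$ within \eqref{EEnds}. Then $x_3(\top)-x_1(\top)$ and $x_3(\bot)-x_1(\bot)$ range independently over these two intervals.

(ii) Suppose there is no greatest element. Choose $a\prec b$ with $b$ maximal, and let $b'\ne b$ be another maximal element. From the table in Section~\ref{SecIll}, assign the law of arm $10$ to $b$, that of arm $01$ to $b'$, and that of arm $00$ to every other value.

This assignment preserves order, because $b$ and $b'$ are maximal. So the monotone structure in Section~\ref{SecIll} shows that the data are compatible, and that an ATE of $1/8$ is possible. The value $a$ carries the law of arm $00$. Every structure satisfying both assumptions therefore has
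\[
\p(Y_1>Y_0)\ge\theta(b)-\theta(a)=\tfrac38,\qquad\p(Y_1<Y_0)\le f_{b'}(0)+g_{b'}(1)=\tfrac28.
\]
So its ATE is at least $1/8$. The non-monotone structure in Section~\ref{SecIll} satisfies Assumption~\ref{Aind} and has an ATE of $-1/8$.

If instead there is no least element, reverse the order, replace $D$ by $1-D$, and exchange $Y_0$ and $Y_1$. This only changes the sign of the ATE. \hfill$\square$

\paragraph{Proof of Corollary~\ref{CInf}:}
By Hoeffding's inequality and a union bound, with probability at least $1-\alpha$ each of the $3|\Z_o|$ sample frequencies is within $r_z$ of its mean. On this event, each estimated arc at $z$ is longer than its population counterpart by an amount in $[0,2r_z]$. All other arcs are unchanged. A simple path or cycle uses at most three arcs of (S2) at each $z$, so its length increases by an amount in $[0,R]$.

In a finite graph without negative cycles, distances are attained by simple paths. This proves (i) and (ii). Incompatible data have a negative simple cycle, and its estimated length converges in probability to its true length. This proves consistency. \hfill$\square$

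\paragraph{Proof of Theorem~\ref{TGeneral}:}
(i) For a structure satisfying both assumptions, the measures $\pi_z=\p((Y_0,Y_1)\in\cdot\,,D_z=1)$ satisfy the conditions. Conversely, given a solution, draw $(Y_0,Y_1)$ from $\pi_\top$ and put $e_z=d\pi_z/d\pi_\top$. These densities lie in $[0,1]$ and are nondecreasing in $z$, outside a null set. The threshold rule of Lemma~\ref{LThreshold} gives a structure with the measures $\pi_z$ that satisfies both assumptions.

(ii) Necessity follows by rounding the potential outcomes. Conversely, let $(\pi_z^J)$ solve the $J$th program, viewed as measures on $[0,1]^2$. Along a subsequence, all of these finitely many measures converge weakly. Weak limits preserve total mass and the inequalities $\pi_z\le\pi_{z'}$. Rounding moves each outcome by at most $1/J$, so the limits have the marginals required in (i).

(iii) We use Theorem~1.1 of De Loera and Onn (2006). It states that every rational polytope $\{t\ge0:Mt=b\}$ is the image, under a bijective coordinate projection, of a polytope
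\[
T=\Big\{\tau\in\mathbb R_{\ge0}^{r\times c\times3}:\ \sum_k\tau_{ijk}=u_{ij},\ \ \sum_j\tau_{ijk}=v_{ik},\ \ \sum_i\tau_{ijk}=w_{jk}\Big\}.
\]
Rescale $T$ so that its elements have total mass one. Take the instrument values $a_i=(i,0)$ for $0\le i<r$ and $b_k=(0,k)$ for $0\le k<3$, together with $a_r=b_3=(r,3)$. Under the product order they form two chains with common endpoints.

For $\tau\in T$, draw $(Y_0,Y_1,K)$ from $\tau$, and set $D_{a_i}=\1\{Y_0\le i\}$ and $D_{b_k}=\1\{K\le k\}$. This structure is monotone, and the resulting data depend on $\tau$ only through $(u,v,w)$.

Conversely, take any structure satisfying both assumptions for these data. Nobody is treated at $(0,0)$, and everybody is treated at $(r,3)$. For each pair of consecutive values in a chain, the data identify the sub-distributions of $Y_0$ and of $Y_1$ among the compliers. The compliers from $a_{i-1}$ to $a_i$ all have $Y_0=i$, and their $Y_1$ has sub-distribution $u_{i\cdot}$. So $(Y_0,Y_1)$ has law $u$. Let $K=\min\{k:D_{b_k}=1\}$. The second chain shows that $(Y_0,K)$ has law $v$ and $(Y_1,K)$ has law $w$.

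Hence the identified set of the array $\p(Y_0=i,Y_1=j,D_{b_k}>D_{b_{k-1}})$ is exactly $T$. Projecting gives the claim. \hfill$\square$

\paragraph{Proof of Theorem~\ref{TTwo}:}
There are six monotone response types. The always-takers have $Y_1$ sub-density $f_{00}$, and the never-takers have $Y_0$ sub-density $g_{11}$. Let $k$ and $l$ be the sub-densities of $Y_1$ and $Y_0$ in $G$. Assumption~\ref{Aind} is then equivalent to the following table for the other four types.

\begin{center}
\begin{tabular}{ccc}
\toprule
$(D_{00},D_{10},D_{01},D_{11})$&sub-density of $Y_1$&sub-density of $Y_0$\\
\midrule
$(0,1,0,1)$&$k$&$l$\\
$(0,0,1,1)$&$f_{01}-f_{10}+k$&$g_{10}-g_{01}+l$\\
$(0,1,1,1)$&$f_{10}-f_{00}-k$&$g_{00}-g_{10}-l$\\
$(0,0,0,1)$&$f_{11}-f_{01}-k$&$g_{01}-g_{11}-l$\\
\bottomrule
\end{tabular}
\end{center}

All entries are nonnegative if and only if $\underline k\le k\le\bar k$ and $\underline l\le l\le\bar l$. These intervals are nonempty exactly when $f_z$ is nondecreasing and $g_z$ is nonincreasing in $z$. Since $\int(f_z+g_z)=1$ for each $z$, the two entries in every row have equal mass if and only if $\int k=\int l$.

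Any such pair $(k,l)$ yields a structure. Draw the type with the indicated masses, draw $Y_0$ and $Y_1$ independently given the type, and assign the two unobserved outcomes arbitrarily. The integral $\int k$ ranges over $[\int\underline k,\int\bar k]$, and $\int l$ ranges over $[\int\underline l,\int\bar l]$. These intervals meet exactly when the two stated inequalities hold. Their intersection is the identified set of $s$.

For fixed $s$, the functions $k$ and $l$ can be chosen separately, and $s\,\E[Y_1-Y_0\mid G]=\int y(k-l)$. This is largest when $k-\underline k$ takes the highest $s-\int\underline k$ units of mass of $\bar k-\underline k$, and $l-\underline l$ takes the lowest $s-\int\underline l$ units of $\bar l-\underline l$. The opposite choices give the minimum. \hfill$\square$

\end{document}
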